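\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate{label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Disc}{Disc}

\title{Factoring the Logarithmic Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logarithmic discriminant of a hyperplane arrangement, defined by Kayser, Kretschmer and Telen, records the exponents for which a product of powers of linear forms has a degenerate critical point. We determine its irreducible factors, their multiplicities and their degrees for every complex arrangement with connected matroid. For the scattering equations on $\mathcal M_{0,m}$ this proves a conjecture of these authors and gives the degree for all $m$. The method for the total degree, adapted from work of Briand, Kayser and Weigert, is to compare local multiplicities with global counts. We also express the total degree through Speyer's $g$-polynomial.
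\end{abstract}

\tableofcontents

\section{Introduction}

The critical points of a product of powers of linear forms are the solutions of the likelihood equations of a linear statistical model. For the braid arrangement they are the solutions of the scattering equations of particle physics \cite{CHY}. Encode the linear forms as the coordinates on a subspace $L\subseteq\CC^E$ with matroid $M$, and consider
\[
\ell_u(x)=\sum_{i\in E}u_i\log x_i,\qquad \sum_{i\in E}u_i=0,
\]
on the complement $X$ of the coordinate hyperplanes in $\PP L$. For general $u$, the number of critical points is the beta invariant $\beta(M)$ \cite{Var,OT}, which is positive exactly when $M$ is connected. The closure $\nabla_L$ of the set of $u$ with a degenerate critical point is the \emph{logarithmic discriminant} of Kayser, Kretschmer and Telen \cite{KKT}. As for the entropic discriminant \cite{SSV}, its hypersurface components carry natural multiplicities. We write $\Disc_L$ for the resulting polynomial (Definition~\ref{def:disc}).

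Most of what is known about $\nabla_L$ requires general position. For $n+1\geq d+2$ general hyperplanes in $\CC^d$, it is irreducible and is cut out as a set by a polynomial of degree $2d\binom{n-1}{d}$ \cite{KKT}. The same paper proves irreducibility whenever some $d+2$ of the hyperplanes are sufficiently general, and gives a reducible example. The scattering equations are not covered. For these, \cite[Conjecture~1]{KKT} predicts a reduced irreducible hypersurface for all $m\geq5$, of degrees $4,30,208,1540$ for $m=5,6,7,8$. Recently, Goertz, Sturmfels and Telen \cite{GST} proved irreducibility and a degree formula for a toric analogue. In their setting the coefficients are variables as well, whereas here the arrangement is fixed.

We treat all connected matroids and all their complex realizations. Two kinds of realizations are exceptional. We call $L$ \emph{Veronese} if its coordinates are distinct points of a rational normal curve in $\PP(L^*)$. We call it \emph{self-associated} if $L^\perp$ is obtained from $L$ by rescaling the coordinates.

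\begin{theorem}\label{thm:main}
Let $L\subseteq\CC^E$ have a connected matroid $M$ of rank $r$ on $N\geq3$ elements.
\begin{enumerate}
\item The degree of $\Disc_L$ is
\[
\delta(M)=(r-1)\beta(M)+\sum_{F}\Big(2\rk F-1-\frac{2r|F|}{N}\Big)\beta(M|_F)\,\beta(M/F),
\]
where $F$ runs over the nonempty proper flats of $M$.
\item If $M$ is $3$-connected and $N\geq4$, then $\nabla_L$ is a reduced irreducible hypersurface. Its equation $\Delta_L$ satisfies $\Disc_L=\Delta_L^{e(L)}$, where
\[
e(L)=\begin{cases}
\binom{N-4}{r-2}&\text{if $L$ is Veronese,}\\
2&\text{if $L$ is self-associated and not Veronese,}\\
1&\text{otherwise.}
\end{cases}
\]
\item In general, decompose $L$ by $2$-sums into $3$-connected pieces. Let $L_j$ be the pieces with at least four elements, $M_j$ their matroids, and $u^{(j)}$ the exponents induced on them (Section~\ref{sec:sums}). The factorization of $\Disc_L$ into powers of distinct irreducible polynomials is
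\[
\Disc_L(u)=\prod_j\Delta_{L_j}(u^{(j)})^{\,e(L_j)\beta(M)/\beta(M_j)}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:M0m}
For every $m\geq5$, the logarithmic discriminant of $\mathcal M_{0,m}$ is a reduced irreducible hypersurface of degree
\[
2(m-3)\,(m-3)!\,\Big(\frac12+\frac13+\dots+\frac1{m-3}\Big).
\]
This proves \cite[Conjecture~1]{KKT}.
\end{corollary}

Our computation of $\delta(M)$ is modeled on the factorization of the principal matroid determinant by Briand, Kayser and Weigert \cite{BKW}. They compute local multiplicities along each flat $F$ from a local product of the restriction and the contraction, and then use a global count to turn lower bounds into equalities. We prove Theorem~\ref{thm:main} in three steps.
\begin{enumerate}[label=(\arabic*)]
\item In Section~\ref{sec:local} we factor the product of the Hessians at all critical points. The local product structure gives the exponent of the factor attached to each flat. What remains is $\Disc_L$, and comparing degrees gives $\delta(M)$.
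\item The degeneracy of a critical point is measured by the multiplicity $c$ of the configuration polynomial, called $E_{L,1}$ in \cite{BKW}, at an associated point. In Section~\ref{sec:irred} we compare a local lower bound $2c-1$ for the codimension of such points with a global dimension count. Together with a theorem of Denham, Schulze and Walther \cite{DSW}, this gives irreducibility.
\item If $e(L)>1$, the same lower bound is attained for some $c\geq3$ (Section~\ref{sec:collide}). Unless $L$ is self-associated, this yields an upper bound on $\beta(M)$ which matches a combinatorial lower bound. Equality forces $L$ to be Veronese (Section~\ref{sec:match}).
\end{enumerate}

Section~\ref{sec:prelim} contains the definitions and the local bounds. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. In Section~\ref{sec:further} we deduce Corollary~\ref{cor:M0m}, prove a positivity statement, and show that $\delta(M)$ is twice the quadratic coefficient of Speyer's $g$-polynomial.

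\section{Preliminaries}\label{sec:prelim}

We work over $\CC$, and equations of hypersurfaces are taken up to nonzero constants. Vectors are multiplied and divided coordinatewise. The indicator vector of $S\subseteq E$ is $\one_S$, and $L|_S$ is the projection of $L$ to $\CC^S$.

\subsection{Logarithmic discriminants}

Let $N=|E|$, and let $L\subseteq\CC^E$ be a subspace of dimension $r$ contained in no coordinate hyperplane. Its matroid $M$ has rank function $\rk S=\dim L|_S$. The subspace $\{x\in L:\one_Sx\in L\}$ of $L$ has codimension
\[
\lambda(S)=\rk S+\rk(E\setminus S)-r.
\]
The matroid is \emph{connected} if $\lambda(S)\geq1$ for all $\emptyset\neq S\subsetneq E$. A \emph{$2$-separation} is a partition $E=E_1\sqcup E_2$ with $|E_1|,|E_2|\geq2$ and $\lambda(E_1)\leq1$. A connected matroid without $2$-separations is \emph{$3$-connected}. See \cite{Oxl} for these notions. If $M$ is $3$-connected and $N\geq4$, then $M$ is simple and all $M\setminus i$ and $M/i$ are connected. Both summands in $\beta(M)=\beta(M\setminus i)+\beta(M/i)$ are then positive.

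Put $T=(\CC^\times)^E/\CC^\times$ and $X=\PP L\cap T$. Write $u_S=\sum_{i\in S}u_i$ and $U=\{u\in\CC^E:u_E=0\}$. A point $x\in X$ is critical for $\ell_u$ if and only if $u/x\in L^\perp$. Hence
\[
\cC_L=\{(x,u)\in X\times U: u/x\in L^\perp\}
\]
is a vector bundle over $X$, of total dimension $N-1=\dim U$. A general fiber of the projection $\pi\colon\cC_L\to U$ consists of $\beta(M)$ nondegenerate critical points \cite{OT}. Assume now that $M$ is connected. The ramification divisor $R\subset\cC_L$ of $\pi$ is cut out by the Hessian determinant of $\ell_u$ \cite[Section~2]{KKT}.

\begin{definition}\label{def:disc}
The scheme $\nabla_L\subset U$ is the closed image of $R$ under $\pi$. The homogeneous polynomial $\Disc_L$ is defined by $\operatorname{div}(\Disc_L)=\pi_*[R]$.
\end{definition}

Thus each component of $R$ is counted with its multiplicity times its degree onto its image. Images of codimension at least two are not recorded by $\Disc_L$. In the affine notation of \cite{KKT}, our set $E$ includes the hyperplane at infinity, so $N=n+2$ and $r=d+1$.

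For $z\in\CC^E$, consider the bilinear form $Q_z(v,v')=\sum_iz_iv_iv_i'$ on $L$ and its kernel
\[
K_z=\{v\in L: zv\in L^\perp\}.
\]
The Hessian of $\ell_u$ at a critical point $x$ is the form induced by $-Q_{u/x^2}$ on $L/\CC x$. Let $L^\circ=L\cap(\CC^\times)^E$. The substitution $u=xy$ presents $\cC_L$ as the quotient of $L^\circ\times L^\perp$ by $\CC^\times$. The image of $d\pi$ is therefore $yL+xL^\perp$, and its orthogonal complement in $\CC^E$ is
\begin{equation}\label{eq:conormal}
(\operatorname{im}d\pi)^\perp=\{w: wx\in L,\ wy\in L^\perp\}=x^{-1}K_{u/x^2}.
\end{equation}

\begin{lemma}\label{lem:nolinear}
No linear form $u_S$ with $\emptyset\ne S\subsetneq E$ divides $\Disc_L$.
\end{lemma}

\begin{proof}
Suppose a component of $R$ dominates the hyperplane $u_S=0$. At a general point of this component, $\operatorname{im}d\pi$ equals the hyperplane. By \eqref{eq:conormal}, we have $\one_Sx\in L$ and $\one_Sy\in L^\perp$. Both conditions are nontrivial, because $M$ and its dual are connected. They define a subspace of codimension at least two in $L\times L^\perp$, which cannot contain a divisor.
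\end{proof}

For $s\in\CC^E$ with distinct entries and a binary form $f$, write $f(s)=(f(s_i,1))_{i\in E}$. Let $P_k(s)$ be the space of all $f(s)$ with $\deg f=k$. If $k<N$, then $f(s)$ determines $f$. A space $L$ is Veronese if and only if $L=pP_{r-1}(s)$ for some such $s$ and some $p\in(\CC^\times)^E$.

\subsection{Squares of linear spaces}

The polynomial $\det Q_z$ is the configuration polynomial of $L$, and its multiplicity at $z$ is $\dim K_z$ \cite{Pat}. We need three facts about the strata on which this dimension is constant.

\begin{theorem}[{\cite[Main Theorem]{DSW}}]\label{thm:DSW}
If $M$ is $3$-connected of rank $r\geq2$, then the subscheme of $\CC^E$ defined by the $(r-1)$-minors of $Q_z$ is integral.
\end{theorem}

For a subspace $K\subseteq\CC^E$, let $K^{(2)}$ be the linear span of the products $vv'$ with $v,v'\in K$. Note that $z$ is orthogonal to $K_z^{(2)}$.

\begin{lemma}\label{lem:tangent}
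Let $Z\subseteq\CC^E$ be an irreducible constructible set on which $\dim K_z$ and $\dim K_z^{(2)}$ are constant. Then $\dim Z\leq N-\dim K_z^{(2)}$.
\end{lemma}

\begin{proof}
Near a general point $z$ of $Z$, the kernels form a vector bundle. Extend $v,v'\in K_z$ to local sections and differentiate $Q_z(v,v')=0$ along a tangent vector $\dot z$. This gives $Q_{\dot z}(v,v')=0$, so $T_zZ$ is orthogonal to $K_z^{(2)}$.
\end{proof}

The inequality in the next result is a case of Kneser's theorem for codes, due to Mirandola and Z\'emor \cite{MZ}. The equality statement is a form of Castelnuovo's lemma without general position, and is close to their description of critical pairs. We include a proof of the version we need.

\begin{proposition}\label{prop:square}
Let $N\geq2$, and let $K\subseteq\CC^E$ have dimension $c$. Suppose that the matroid of $K^{(2)}$ is connected.
\begin{enumerate}
\item We have $\dim K^{(2)}\geq2c-1$.
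\item If equality holds, $c\geq3$, and the matroid of $K$ has no $2$-separation, then either $N=2c$, or $N>2c$ and $K$ is Veronese.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $M'$ be the matroid of $K^{(2)}$ and let $S_0$ be any circuit of $M'$. There is an ear decomposition $S_0\subsetneq S_1\subsetneq\dots\subsetneq E$ \cite{CH}. This means that $S_j=S_{j-1}\cup C_j$, where $C_j$ is a circuit meeting $S_{j-1}$ and $A_j=C_j\setminus S_{j-1}$ is a circuit of $M'/S_{j-1}$. All restrictions $M'|_{S_j}$ are connected, and
\[
\dim K^{(2)}=(|S_0|-1)+\sum_{j\geq1}(|A_j|-1).
\]
Put $c_j=\dim K|_{S_j}$ and $d_j=c_j-c_{j-1}$. The linear relation supported on $S_0$ makes $K|_{S_0}$ isotropic for a nondegenerate diagonal form. Hence $|S_0|\geq2c_0$.

The vectors of $K|_{S_j}$ vanishing on $S_{j-1}$ form a $d_j$-dimensional subspace $K'\subseteq K|_{A_j}$. This inclusion is strict, since otherwise $K|_{S_j}$ and its square would split as direct sums. The relation supported on $C_j$ makes $K'$ orthogonal to $K|_{A_j}$ for a nondegenerate diagonal form on $\CC^{A_j}$. Therefore
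\[
|A_j|\geq d_j+\dim K|_{A_j}\geq2d_j+1.
\]
Summing these bounds proves (i).

(ii) Now all the bounds are equalities, for every choice of $S_0$. Suppose $c_0<c$, and let $j$ be the last index with $d_j>0$. All later ears are singletons, so restriction to $S_j$ is injective on $K^{(2)}$. If $v\in K$ vanishes on $S_{j-1}$ and $v'\in K$ vanishes on $A_j$, it follows that $vv'=0$. In the matroid of $K$, every element thus lies in the closure of $S_{j-1}$ or in that of $A_j$. These two sets have at least two elements each, and their ranks are $c-d_j$ and $d_j+1$. They extend to a $2$-separation, a contradiction.

So $c_0=c$, every circuit of $M'$ has $2c$ elements, and $M'$ is uniform. Assume $N>2c$ and choose $S\subseteq E$ with $|S|=2c+1$. Restriction to $S$ is injective on $K$ and on $K^{(2)}$. Put $V=K|_S$. The orthogonal complement of $V^{(2)}$ has a uniform matroid of rank two. It therefore equals $\langle z,zs\rangle$, where $z$ has nonzero entries and $s$ has distinct entries. Since $V+sV$ is orthogonal to $zV$, we get $\dim(V+sV)\leq c+1$.

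Consequently each of the successive conditions $sp\in V,\dots,s^{c-1}p\in V$ on $p\in V$ lowers the dimension by at most one. Some $p\neq0$ satisfies them all. If $p,sp,\dots,s^{c-1}p$ were dependent, their span would contain a coordinate vector, and $M'|_S$ would have a coloop. Hence they form a basis of $V$. Lift it to a basis $v_0,\dots,v_{c-1}$ of $K$. The product $v_iv_j$ depends only on $i+j$ on $S$, and therefore on $E$. These are the equations of a rational normal curve. The $N$ points on it are distinct because $M'$ has no circuit of size two.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Two examples show what Theorem~\ref{thm:main} says in familiar cases.

\begin{example}
The matroid of $\mathcal M_{0,5}$ is that of the complete graph on four vertices, with $r=3$, $N=6$ and $\beta=2$. The connected proper flats are the six edges and the four triangles. Their weights in $\delta(M)$ are $2-1-1=0$ and $4-1-3=0$. So $\delta(M)=4$, in agreement with the quartic computed in \cite{KKT}.
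\end{example}

\begin{example}[Uniform matroids]
Let $M=U_{r,N}$ with $2\leq r\leq N-2$. Only singletons contribute to the sum, and
\[
\delta(M)=(r-1)\binom{N-2}{r-1}+(N-2r)\binom{N-3}{r-2}=2(r-1)\binom{N-3}{r-1}.
\]
This is the number $2d\binom{n-1}{d}$ from the introduction. The degree of $\nabla_L$, however, depends on the realization. For $U_{4,8}$ it is $60$ in general, $30$ for a general self-associated space, and $10$ for a Veronese space.
\end{example}

From now on, $M$ is connected and $N\geq3$.

\subsection{Local multiplicities along flats}\label{sec:local}

For a basis $B$ of $M$ and $j\in B$, the functions $\log(x_i/x_j)$ with $i\in B\setminus j$ are local coordinates on $X$. Let $h_B$ be the Hessian determinant of $\ell_u$ in these coordinates. It is a regular function on $\cC_L$, independent of $j$, with divisor $R$. Put $x^B=\prod_{i\in B}x_i$. The volume form of these coordinates is a constant multiple of $\Omega/x^B$, where $\Omega$ is the standard homogeneous volume form of $\PP L$. For two bases we therefore have
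\begin{equation}\label{eq:change}
h_B=\mathrm{const}\cdot h_{B'}\,(x^B/x^{B'})^2.
\end{equation}

Let $\overline X$ be the wonderful compactification of $X$ obtained by blowing up all flats \cite{DCP}. Its boundary has simple normal crossings, with one component $Y_F$ for each nonempty proper flat $F$. Two components meet only if the flats are nested. Let $\overline\cC$ be the closure of $\cC_L$ in $\overline X\times U$, with its proper projection $\overline\pi$ to $U$. Put $\beta_F=\beta(M|_F)\beta(M/F)$.

\begin{lemma}\label{lem:boundary}
Every point of $\overline\cC$ lying over $Y_F$ satisfies $u_F=0$. Over a general point of this hyperplane there are exactly $\beta_F$ such points, and $\overline\pi$ is a local isomorphism at each of them. On each of these sheets, the orders of vanishing along $u_F=0$ are
\[
\operatorname{ord}(x_i/x_j)=(\one_F)_i-(\one_F)_j,\qquad
\operatorname{ord}(h_B)=1-2\rk F+2|B\cap F|.
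\]
\end{lemma}

\begin{proof}
On $\overline\cC$, the form $d\ell_u$ vanishes as a section of the logarithmic cotangent bundle of $\overline X$. Its residue along $Y_F$ is $u_F$, which gives the first claim. Distinct nested flats define distinct hyperplanes. So for general $u$ with $u_F=0$, we need only consider points of $Y_F$ on no other boundary component.

Choose a basis $B'$ with $|B'\cap F|=\rk F$, and elements $i_0\in B'\cap F$ and $j_0\in B'\setminus F$. Near such a point, $\overline X$ has the chart
\[
x=b+\varepsilon a,\qquad a_{i_0}=b_{j_0}=1,
\]
in which $Y_F=\{\varepsilon=0\}$. Here $b$ lies in the space $L/F$ of vectors of $L$ vanishing on $F$. The vector $a\in L$ vanishes on $B'\setminus F$, and is determined by its image in $L|_F$. We have
\[
\ell_u=u_F\log\varepsilon+\sum_{i\in F}u_i\log a_i+\sum_{j\notin F}u_j\log(b_j+\varepsilon a_j).
\]
The critical equation in the direction $\varepsilon\partial_\varepsilon$ is
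\[
u_F+\varepsilon\rho=0,\qquad\rho=\sum_{j\notin F}\frac{u_ja_j}{b_j+\varepsilon a_j}.
\]
At $\varepsilon=0$, the remaining equations say that $a$ is critical for $L|_F$ and $b$ is critical for $L/F$. The hyperplane $u_F=0$ is the product of the exponent spaces of these two problems. A general point of it therefore gives $\beta_F$ solutions, whose Hessians $H_a$ and $H_b$ are invertible.

We claim that $\rho\neq0$ at these solutions. Otherwise $\rho|_{\varepsilon=0}$ would vanish on the irreducible variety $\cC_{L|_F}\times\cC_{L/F}$. There $(u_j/b_j)_{j\notin F}$ ranges over $(L/F)^\perp$, independently of $a$. This would give $\one_{E\setminus F}\,a\in L$ for all $a$, and hence $\lambda(F)=0$, a contradiction.

The Jacobian matrix of the equations with respect to $(\varepsilon,a,b)$ is block triangular at $\varepsilon=0$, with diagonal blocks $\rho,H_a,H_b$. So each solution extends to a holomorphic sheet over a neighborhood of $u$ in $U$, on which $\varepsilon=-u_F/\rho$. These sheets lie in $\overline\cC$, and the order of $x_i/x_j$ follows. Passing from $\varepsilon$ to $\log\varepsilon$ multiplies one column of the Jacobian by $\varepsilon$. Thus $h_{B'}$ has order one, and \eqref{eq:change} gives the order of $h_B$.
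\end{proof}

\begin{proposition}\label{prop:norm}
For every basis $B$ of $M$,
\[
\prod_{(x,u)\in\pi^{-1}(u)}h_B(x,u)=\Disc_L(u)\prod_Fu_F^{\,\beta_F(1-2\rk F+2|B\cap F|)}.
\]
Moreover, $\deg\Disc_L=\delta(M)$.
\end{proposition}

\begin{proof}
The left side is the norm of $h_B$. Its divisor is $\overline\pi_*\operatorname{div}(h_B)$ by \cite[Proposition~1.4]{Ful}. The interior contributes $\pi_*[R]$, and Lemma~\ref{lem:boundary} gives the contribution of the boundary. This proves the formula.

The norm of $x_i/x_j$ is homogeneous of degree zero. The same argument applied to it shows that $\sum_{F\ni i}\beta_F$ does not depend on $i$. Hence
\[
\sum_F|B\cap F|\,\beta_F=\frac rN\sum_F|F|\,\beta_F.
\]
The norm of $h_B$ has degree $(r-1)\beta(M)$, and comparing degrees gives $\delta(M)$.
\end{proof}

\subsection{Reduction to 3-connected matroids}\label{sec:sums}

Let $E=E_1\sqcup E_2$ be a $2$-separation. Then $\{x\in L:\one_{E_1}x\in L\}$ is the kernel of a nonzero linear form $\phi$ on $L$. For $j=1,2$ put
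\[
L_j=\{(x|_{E_j},\phi(x)):x\in L\},\qquad u^{(j)}=(u|_{E_j},-u_{E_j}).
\]
The space $L$ is the fiber product of $L_1$ and $L_2$ over their last coordinates, and $M$ is the $2$-sum of their matroids $M_1$ and $M_2$. Both have fewer elements than $M$, and at least three. Iterating gives the $3$-connected pieces in Theorem~\ref{thm:main}(iii). Each comes with a surjective linear map $u\mapsto u^{(j)}$.

\begin{lemma}\label{lem:sum}
We have $\beta(M)=\beta(M_1)\beta(M_2)$ and
\[
\Disc_L(u)=\Disc_{L_1}(u^{(1)})^{\beta(M_2)}\Disc_{L_2}(u^{(2)})^{\beta(M_1)}.
\]
The two factors on the right are coprime.
\end{lemma}

\begin{proof}
If $x$ is critical and $\phi(x)=0$, then pairing $u/x\in L^\perp$ with $\one_{E_1}x\in L$ gives $u_{E_1}=0$. The open set $\phi\neq0$ in $X$ is the product of the arrangement complements of $L_1$ and $L_2$, and there $\ell_u=\ell_{u^{(1)}}+\ell_{u^{(2)}}$. Over the slice $u_{E_1}=1$, the map $\pi$ is therefore the product of the corresponding maps for $L_1$ and $L_2$. This proves both formulas on the slice, where the two factors involve disjoint sets of variables. By homogeneity and Lemma~\ref{lem:nolinear}, the statements hold on $U$.
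\end{proof}

In the rest of this section, $L$ has a $3$-connected matroid $M$ and $N\geq4$.

\subsection{Irreducibility}\label{sec:irred}

Let $U^\circ$ be the complement in $U$ of $\nabla_L$ and of all hyperplanes $u_S=0$. By Lemma~\ref{lem:boundary}, $\pi$ is proper over $U^\circ$, so it is a connected covering of degree $\beta(M)\geq2$ there. Let $G$ be its monodromy group.

\begin{proposition}\label{prop:irred}
The divisor $R$ is reduced and irreducible, and $\dim K_{u/x^2}=2$ at its general point. Its image $\nabla_L$ is a hypersurface, and $G$ is generated by the meridians of $\nabla_L$.
\end{proposition}

\begin{proof}
Let $R'\subset L^\circ\times L^\perp$ be the preimage of a component of $R$, so $\dim R'=N-1$. At a general point $(x,y)$ of $R'$, put $z=y/x$, $K=K_z$ and $c=\dim K\geq2$. The fibers of $(x,y)\mapsto z$ have dimension at most $c$, because $x\in K_z$. Lemma~\ref{lem:tangent} gives
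\begin{equation}\label{eq:upper}
\dim K^{(2)}\leq c+1.
\end{equation}

We claim that $\dim K^{(2)}\geq2c-1$. By Proposition~\ref{prop:square}, we may assume that the matroid of $K^{(2)}$ is disconnected. For each of its components $S$, the vector $\one_Sx^2$ lies in $K^{(2)}$ and so is orthogonal to $z$. Hence $u_S=\sum_{i\in S}x_iy_i$ vanishes on $R'$.

No coordinate $u_i$ vanishes on $R'$. Indeed, this would force $R'=\{y_i=0\}$. There the Hessian is that of the connected matroid $M\setminus i$, and it is generically nondegenerate. Thus $2\leq|S|\leq N-2$. The bilinear form $u_S$ on $L\times L^\perp$ has rank $\lambda(S)\geq2$, so it is irreducible and $R'=\{u_S=0\}$.

For another component $S'$, the forms $u_S$ and $u_{S'}$ are then proportional on $L\times L^\perp$, hence on $U$. This forces $S'=E\setminus S$. Since $R'$ projects onto $L^\circ$, our point $x$ is general, and $\one_Sx\notin L$. So $\dim K|_S+\dim K|_{S'}\geq c+1$. Applying Proposition~\ref{prop:square}(i) to both components gives $\dim K^{(2)}\geq2c$, which proves the claim.

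With \eqref{eq:upper} we obtain $c=2$. In a basis of $L$ beginning with $x$, the matrix of $Q_z$ has zero first row and column. So the Hessian determinant generates the pullback of the ideal of $(r-1)$-minors. Let $Z$ be the open part of the scheme in Theorem~\ref{thm:DSW} where $\dim K_z=2$. The scheme-theoretic preimage of $Z$ in $L^\circ\times L^\perp$ is open in the kernel bundle over $Z$, so it is integral or empty. It contains the general point of every $R'$. Hence the divisor $R$ is integral or empty.

Finally, $\pi_1(U^\circ)$ is generated by meridians of the removed hypersurfaces. By Lemmas~\ref{lem:nolinear} and~\ref{lem:boundary}, $\overline\pi$ is unramified over a general point of each hyperplane $u_S=0$. The meridians of these hyperplanes therefore act trivially. Since $G\neq1$, the set $\nabla_L$ must be a hypersurface, and its meridians generate $G$.
\end{proof}

Thus $\Disc_L=\Delta_L^e$, where $e$ is the degree of $R\to\nabla_L$. It remains to find $e$.

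\subsection{Colliding critical points}\label{sec:collide}

Fix a very general $u\in U^\circ$, so that $G$ permutes its critical points. The $G$-orbits of tuples of critical points correspond to the components of the fiber powers of the covering. We shall use only countably many constructible conditions on such tuples: multiplicative relations in $T$, equalities of coordinates or cross-ratios, and dimensions of kernels and their squares. By the choice of $u$, each holds for a tuple if and only if it holds generically on its component. In particular, all these conditions are $G$-invariant.

Call the monodromy of a meridian of $\nabla_L$ a \emph{reflection}. The reflections form one conjugacy class, which generates $G$. A pair $\{x,x'\}$ exchanged by a reflection is an \emph{edge}, and the ratios $x'/x$ and $x/x'$ in $T$ are \emph{roots}. Since $G$ is transitive, the edges form a connected graph on the critical points.

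\begin{lemma}\label{lem:reflection}
Every reflection is a product of $e$ disjoint transpositions
\[
(x_1\ \ tx_1)\cdots(x_e\ \ tx_e)
\]
with a common root $t$. Moreover:
\begin{enumerate}
\item $K_{u/(tx_j^2)}=\langle x_j,tx_j\rangle$ for all $j$;
\item the coordinates of $t$ are pairwise distinct;
\item if $a,b$ are critical points with $ab=tx_j^2$ in $T$, then $\{a,b\}=\{x_j,tx_j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat one reflection, and we may take $u$ close to a general point $u_0\in\nabla_L$. There are $e$ points of $R$ over $u_0$. As $R$ is reduced, $\pi$ is a fold at each of them, of the form $(\tau_1,\tau_2,\dots)\mapsto(\tau_1^2,\tau_2,\dots)$. The reflection exchanges the two sheets of each fold and fixes all other sheets.

For $u'\in\nabla_L$ near $u_0$, let $x_1,\dots,x_e$ be its degenerate critical points. Choose $w$, holomorphic in $u'$, such that $(T_{u'}\nabla_L)^\perp=\langle\one_E,w\rangle$. At each fold, the image of $d\pi$ is $T_{u'}\nabla_L$. So \eqref{eq:conormal} gives
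\[
K_{u'/x_j^2}=\langle x_j,wx_j\rangle\qquad\text{for all }j.
\]
Put $t=\one_E+\varepsilon w$. Then $x_j$ and $tx_j$ are both critical for the exponents $tu'$. For small $\varepsilon\neq0$ they are distinct, so they are the two sheets of the $j$-th fold, and $tu'\notin\nabla_L$.

It follows that $(u_0,0)$ is isolated in its fiber under $(u',\varepsilon)\mapsto tu'$. This is a holomorphic map between manifolds of equal dimension, so its image contains a neighborhood of $u_0$. We may therefore write $u=tu'$. This proves the first assertion, and also (i), because $u/(tx_j^2)=u'/x_j^2$.

For (ii), suppose $t_i=t_k$ with $i\neq k$. Then all roots have this property. Hence $x_i/x_k$ takes the same value at all critical points, for $u$ and therefore throughout $U^\circ$. Now approach a general point of $u_i=0$. The set $\{i\}$ is a flat and its complement is not. By Lemma~\ref{lem:boundary}, $x_i/x_k$ tends to zero on $\beta(M/i)>0$ sheets, while the other $\beta(M\setminus i)>0$ sheets converge in $X$. This is a contradiction.

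For (iii), choose representatives with $ab=tx_j^2$. Then $a$ and $b$ lie in the kernel in (i). So $a/x_j$ and $b/x_j$ are polynomials of degree at most one in $t$, with product $t$. By (ii), this is an identity of polynomials.
\end{proof}

Suppose now that $e\geq2$. Take two different transpositions $(x_1\ \ tx_1)$ and $(x_2\ \ tx_2)$ of a reflection, choose representing vectors, and put
\begin{equation}\label{eq:square}
a=x_1,\quad a'=tx_1,\quad b=tx_2,\quad b'=x_2,\qquad z=\frac u{ab}=\frac u{a'b'}.
\end{equation}
The space $K=K_z$ contains all four vectors. Let $c=\dim K$.

\begin{proposition}\label{prop:dichotomy}
We have $c\geq3$, and one of the following holds.
\begin{enumerate}
\item $L^\perp=zL$, and $z$ spans the orthogonal complement of $L^{(2)}$.
\item $N>2c$ and $K$ is Veronese.
\end{enumerate}
\end{proposition}

\begin{proof}
If $c=2$, then $x_2$ and $tx_2$ both lie in $\langle x_1,tx_1\rangle$. By Lemma~\ref{lem:reflection}(ii), this forces $x_2=x_1$ in $T$. So $c\geq3$.

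The matroid of $K^{(2)}$ is connected, since a proper component $S$ would give $\one_Sab\in K^{(2)}$ and hence $u_S=0$. Thus $\dim K^{(2)}\geq2c-1$. On the other hand, the triple $(u,a,b)$ is a general member of an irreducible family of dimension $N+1$, where we count the scalings of $a$ and $b$. The fiber of this family over $z$ embeds in $K\times K$, because $u=zab$. Lemma~\ref{lem:tangent} gives $N+1\leq N-\dim K^{(2)}+2c$. The two bounds match, so $\dim K^{(2)}=2c-1$.

Suppose the matroid of $K$ has a $2$-separation $E_1\sqcup E_2$. Then the subspace $K'=\{v\in K:\one_{E_1}v\in K\}$ has codimension at most one in $K$. The form $Q'=Q_{z\one_{E_1}}$ vanishes on $K'\times K$, and
\[
Q'(a,b)=Q'(a',b')=u_{E_1}\neq0.
\]
So none of the four vectors lies in $K'$. Rescale $a'$ and $b'$ by inverse factors to obtain $a'\equiv a$ modulo $K'$. The last display then gives $b'\equiv b$.

Hence $a_1=(a|_{E_1},a'|_{E_2})$ and $b_1=(b|_{E_1},b'|_{E_2})$ lie in $K$. Their product is $ab$, so $u/a_1=zb_1\in L^\perp$ and $a_1$ is critical. Likewise $a_2=(a'|_{E_1},a|_{E_2})$ is critical. Since $a_1a_2=aa'$, Lemma~\ref{lem:reflection}(iii) shows that $a_1$ equals $a$ or $a'$ in $T$. Then $t$ is constant on $E_2$ or on $E_1$, contrary to Lemma~\ref{lem:reflection}(ii).

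We can now apply Proposition~\ref{prop:square}(ii). If $N=2c$, then the inclusions $K\subseteq L$ and $zK\subseteq L^\perp$ are equalities and $\dim L^{(2)}=N-1$. This is case (i). Otherwise we are in case (ii).
\end{proof}

\subsection{Matching the lower bound}\label{sec:match}

We show that in case (ii) of Proposition~\ref{prop:dichotomy}, the space $L$ is itself Veronese. The combinatorial input is the following bound.

\begin{lemma}\label{lem:beta}
Let $k,l\geq0$, and let $M'$ be a connected matroid with at least two elements. Suppose its circuits have at least $k+2$ elements and its cocircuits at least $l+2$. Then
\[
\beta(M')\geq\binom{k+l}{k}.
\]
If equality holds, $k,l\geq1$, $k+l\geq3$, and $M'$ is realizable over $\CC$, then $M'$ has exactly $k+l+2$ elements.
\end{lemma}

\begin{proof}
For $k=0$ or $l=0$, the bound is $\beta(M')\geq1$. Otherwise $M'$ has no series or parallel pairs, and so has at least four elements. We claim that $M'\setminus i$ and $M'/i$ are both connected for some $i$. This is clear if $M'$ is $3$-connected. If not, take a minimal side $E_1$ of a $2$-separation. Then $|E_1|\geq3$, and the corresponding summand of the $2$-sum is $3$-connected. For $i\in E_1$, both minors are $2$-sums of connected matroids, which proves the claim.

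The matroids $M'/i$ and $M'\setminus i$ satisfy the hypotheses for $(k-1,l)$ and $(k,l-1)$, respectively. The bound follows by induction from Pascal's rule, and equality passes to both minors. Up to duality, the last assertion thus reduces to $(k,l)=(1,2)$, where $\beta(M')=3$.

By \cite{Oxl82}, a matroid with $\beta=3$ is a series--parallel extension of $U_{2,5}$, $U_{3,5}$, the Fano matroid, its dual, the wheel of rank four, or the whirl of rank three. So $M'$ is one of these six. Only $U_{2,5}$ and the Fano matroid have no cocircuit of size three, and the Fano matroid is not realizable over $\CC$.
\end{proof}

In the next proof we treat critical points as weights of a Weyl group. This viewpoint is borrowed from Kr\"amer's work on Gauss maps for abelian varieties \cite{Kra}.

\begin{lemma}\label{lem:moebius}
In case (ii) of Proposition~\ref{prop:dichotomy}, write $K=pP_{c-1}(s)$. Then every root is a M\"obius transform of $s$.
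\end{lemma}

\begin{proof}
We first find some roots of this form. Identify $W=zK^{(2)}=zp^2P_{2c-2}(s)\subseteq U$ with the space of binary forms of degree $2c-2$. Let $\Phi$ be the form corresponding to $u$. For any form in $W\cap U^\circ$, each divisor $f$ of degree $c-1$ gives a critical point $pf(s)$. Sheets do not collide over $U^\circ$, so all these forms are square-free. As $W\cap U^\circ$ is Zariski open in $W$, loops in it induce all permutations of the linear factors of $\Phi$.

The points $a$ and $a'$ correspond to two divisors of $\Phi$. If these differed in two or more factors, exchanging one factor between them would contradict Lemma~\ref{lem:reflection}(iii). So they differ in exactly one factor. By monodromy, any two divisors of degree $c-1$ that differ in one factor form an edge. In particular, for three linear factors $\xi_1,\xi_2,\xi_3$ of $\Phi$, all six ratios $\xi_i(s)/\xi_j(s)$ with $i\neq j$ are roots.

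Let $\Lambda\subset T$ be the group generated by the critical points. The group $G$ acts on $\Lambda$, because it preserves multiplicative relations. Distinct critical points have distinct images in $\Lambda\otimes\mathbb R$. Indeed, if their ratio were a torsion point $\zeta$, then $\zeta x\in X$ for general $x\in X$. This gives $\zeta L=L$, and so $\zeta=1$ in $T$ by connectedness. Hence $G$ acts faithfully on $\Lambda\otimes\mathbb R$. Choose an invariant inner product.

Let $\sigma$ be a reflection with root $t$. In additive notation, Lemma~\ref{lem:reflection} gives $\sigma t=-t$ and $\sigma v-v\in\mathbb Zt$ for all $v\in\Lambda$. So $\sigma$ acts as the orthogonal reflection in $t$, and the roots form a crystallographic root system with Weyl group $G$. By faithfulness, a root in $T$ is determined by its image. There is only one orbit of roots, so the root system is irreducible and simply laced.

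In such a system, all subsystems of type $A_2$ are conjugate. Indeed, each is conjugate to one spanned by two adjacent simple roots \cite[Chapter~VI, \S1.7]{Bou}. Two adjacent edges of the Dynkin diagram give subsystems that are conjugate inside $A_3$.

We have found one subsystem of type $A_2$ whose roots, as $N$-tuples of distinct numbers, have the same cross-ratios. By $G$-invariance, any two non-orthogonal roots have the same cross-ratios. By irreducibility, all roots have the cross-ratios of $s$.
\end{proof}

\begin{proposition}\label{prop:veronese}
In case (ii) of Proposition~\ref{prop:dichotomy}, the space $L$ is Veronese.
\end{proposition}

\begin{proof}
Call a subspace a \emph{block} if it equals $pP_k(s)$ for some $k$ and some $p\in(\CC^\times)^E$. Suppose two blocks share a vector $x\in(\CC^\times)^E$. Then they can be written as $(x/f_j(s))P_{\deg f_j}(s)$ for $j=1,2$. By partial fractions, their sum is the block $(x/f(s))P_{\deg f}(s)$, where $f=\operatorname{lcm}(f_1,f_2)$.

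By Lemma~\ref{lem:moebius}, every edge spans a block. The graph of edges is connected, so the critical points $x$ span a block $pP_k(s)\subseteq L$. In the same way, the vectors $u/x$ span a block $qP_l(s)\subseteq L^\perp$. Here $k,l\geq1$. Both blocks are proper subspaces of $\CC^E$, so their dimensions are $k+1$ and $l+1$, and $k+l+2\leq N$.

We can therefore write $u=pq\,\Psi(s)$ for a unique binary form $\Psi$ of degree $k+l$. Each critical point comes from a divisor of $\Psi$ of degree $k$. Hence
\[
\beta(M)\leq\binom{k+l}{k}.
\]
The four points in \eqref{eq:square} are distinct, so $k+l\geq3$.

Any $k+1$ coordinates are independent on $pP_k(s)$, hence on $L$. So the circuits of $M$ have at least $k+2$ elements. Dually, its cocircuits have at least $l+2$ elements. Thus equality holds in Lemma~\ref{lem:beta}, and $N=k+l+2$. It follows that $L=pP_k(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
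Part (i) is Proposition~\ref{prop:norm}. For (ii), Proposition~\ref{prop:irred} gives everything except the value of $e$. By Propositions~\ref{prop:dichotomy} and~\ref{prop:veronese}, we have $e=1$ unless $L$ is Veronese or self-associated.

Let $L=pP_{r-1}(s)$ be Veronese. The residue theorem gives $L^\perp=qP_{N-r-1}(s)$ and $U=pqP_{N-2}(s)$, where $p_iq_i=\prod_{j\neq i}(s_i-s_j)^{-1}$. The critical points thus correspond to the divisors of degree $r-1$ of a binary form of degree $N-2$. This is the counterpart of the exterior power structure for Veronese arrangements in \cite{IK}. So $\nabla_L$ is the discriminant of binary forms, and a meridian exchanges two of the $N-2$ linear factors. It acts on the divisors by $\binom{N-4}{r-2}$ transpositions, and this number is $e$.

Let $L^\perp=z_0L$, with $L$ not Veronese. Then $r\geq3$, since every simple configuration of rank two is Veronese. The map $\iota(x)=u/(z_0x)$ permutes the critical points and commutes with $G$. If a reflection exchanges $x_1$ and $tx_1$, it also exchanges $\iota(x_1)$ and $\iota(tx_1)$. The kernel $K_{u/(x_1x')}$ has dimension $1$, $2$ and $r$ for $x'=x_1$, $tx_1$ and $\iota(x_1)$, respectively. So the two transpositions differ, and $e\geq2$. For any transposition $(x_2\ \ tx_2)$ other than the first, we are in case (i) of Proposition~\ref{prop:dichotomy}. Hence $u/(tx_1x_2)$ is proportional to $z_0$, that is, $tx_2=\iota(x_1)$. Therefore $e=2$.

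For (iii), apply Lemma~\ref{lem:sum} repeatedly and use (ii). A piece with three elements has matroid $U_{1,3}$ or $U_{2,3}$. Both have $\beta=1$ and $\delta=0$, so they contribute nothing.
\end{proof}

\section{Consequences of the factorization}\label{sec:further}

We begin with the scattering equations.

\begin{proof}[Proof of Corollary~\ref{cor:M0m}]
Together with the hyperplane at infinity, the arrangement of $\mathcal M_{0,m}$ has the matroid of the complete graph on $n=m-1\geq4$ vertices. This matroid is $3$-connected. It is not uniform, so $L$ is not Veronese. Its triangles are not cocircuits, so $L$ is not self-associated. Hence $\nabla_L$ is a reduced irreducible hypersurface of degree $\delta(M)$.

We have $r=n-1$, $N=\binom n2$ and $\beta(M)=(n-2)!$. The connected proper flats are the cliques on $j$ vertices with $2\leq j\leq n-1$, and for these $\beta_F=(j-2)!\,(n-j-1)!$. Thus
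\[
\delta(M)=(n-2)\,(n-2)!+n!\sum_{j=2}^{n-1}\frac1{n-j}\Big(\frac3j-\frac1{j-1}-\frac2n\Big).
\]
Put $H=1+\frac12+\dots+\frac1{n-2}$. By partial fractions, the second term equals $(n-2)\,(n-2)!\,(2H-3)$. So $\delta(M)=2(n-2)\,(n-2)!\,(H-1)$, as claimed. For $m=5,6,7,8$ this gives $4,30,208,1540$.
\end{proof}

The next statement is proved in \cite[Section~4]{KKT} for arrangements without flats at infinity. Lemma~\ref{lem:boundary} removes this hypothesis.

\begin{corollary}
Let $L$ be defined over $\mathbb R$, with connected matroid, and fix $i_0\in E$. If $u\in U$ satisfies $u_i>0$ for all $i\neq i_0$, then $u\notin\nabla_L$.
\end{corollary}

\begin{proof}
No proper partial sum $u_S$ vanishes, so $\pi$ is proper over a neighborhood of $u$. All critical points of $\ell_u$ are nondegenerate by \cite[Theorem~1.2.1]{Var}. Hence $u$ is not in the closure of $\pi(R)$.
\end{proof}

Finally, we relate $\delta(M)$ to Speyer's polynomial $g_M(t)=\sum_ig_i(M)t^i$ \cite{Spe,FiSp}. Its linear coefficient is $\beta(M)$, the number of critical points. The next coefficient measures their discriminant.

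\begin{proposition}
For every connected matroid with at least three elements, $\delta(M)=2g_2(M)$.
\end{proposition}

\begin{proof}
Let $c(M)$ be the number of components of $M$. We use three known facts.
\begin{enumerate}[label=(\alph*)]
\item The invariant $(-1)^{c(M)}g_M$ is valuative. We have $g_M=0$ if $M$ has a loop or a coloop. For the remaining direct sums of series--parallel matroids, $g_M=t^{c(M)}$ \cite{Spe,FiSp,FeSc}.
\item A valuative invariant is determined by its values on direct sums of series--parallel matroids, loops and coloops \cite{FeSc}.
\item If $f$ and $f'$ are valuative and $S\subseteq E$ is fixed, then $M\mapsto f(M|_S)f'(M/S)$ is valuative \cite{AS}.
\end{enumerate}
Define $\delta(M)$ for all matroids of rank $r$ on $E$ by the formula in Theorem~\ref{thm:main}. We may sum over all nonempty proper subsets $F$, since $\beta(M/F)=0$ unless $F$ is a flat. Put
\[
\kappa(M)=\sum_{|S|=N-1}\beta(M|_S)\beta(M/S).
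\]
This vanishes unless $M$ has a coloop. Since $\beta$ is valuative, so are $\delta$ and $\kappa$, by (c). We claim that
\[
\delta(M)+2\kappa(M)=2(-1)^{c(M)-1}g_2(M).
\]
By (b), it suffices to check direct sums of series--parallel matroids, loops and coloops.

If such a matroid is connected, it is realizable over $\CC$ and has $\beta=1$. Theorem~\ref{thm:main} then gives $\delta=0$, so both sides vanish. They also vanish if there is a loop or there are at least three components. In the remaining case there are two components, and only these contribute to $\delta$. Their weights add up to $-2$. If one of them is a coloop, then $\kappa=1$ and both sides are zero. Otherwise both sides equal $-2$.
\end{proof}

\end{document}
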